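\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Polyspectra of bounded order and generic orbits of semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the angular polyspectra up to a universal order determine, up to a rotation, almost every realization of every isotropic Gaussian field on the sphere, whatever its power spectrum. Order $21$ suffices as soon as the field has one sufficiently high multipole, and the reconstruction is polynomially stable. This is an instance of a general theorem: for a compact Lie group $G$, invariants of degree bounded in terms of $G$ alone separate generic orbits in every representation if, and only if, the identity component of $G$ is semisimple. In particular, the field of rational invariants of a semisimple group is generated in a degree that does not depend on the representation. The proof builds an equivariant frame from a fixed power of the autocorrelation of a vector.

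\medskip
\textbf{AMS 2020 Classification.} 60G60; 13A50; 22E46; 62M15
\end{abstract}

\section{Introduction}

Higher order spectral theory describes a random field through the moments of its harmonic coefficients. For isotropic fields on the sphere, Marinucci and Peccati \cite{MP} identified these moments, the \textsl{angular polyspectra}, with invariant tensors of $SO(3)$, and expanded them at every order in Clebsch-Gordan coefficients. Their stated purpose was to characterize fields by such spectra, with a view to the Cosmic Microwave Background. Since only one sky can be observed, a basic question is \textsl{how many} polyspectra are needed to characterize a realization. All of them together determine it up to a rotation. Must the order grow with the resolution?

On the circle it must, unless the spectrum is restricted. If a Gaussian field has only the frequencies $1$ and $q$, then the relative phase of its two components is invisible below order $q+1$. We show that the sphere behaves differently. One order works for all power spectra, including lacunary spectra and those carried by a single multipole. The reason is semisimplicity, and we determine exactly which compact Lie groups have this property.

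Earlier positive results concern the bispectrum, and require many consecutive frequencies or large multiplicities. Kakarala \cite{Kak} used Tannaka-Krein duality to recover a function on a compact group whose Fourier coefficients are invertible. Edidin and Satriano \cite{ES} proved band-limited versions. For generic functions on $S^2$ containing all multipoles up to $L\geq 10$, recovery up to a finite list was conjectured in \cite{BBK} and proved in \cite{FLS}. Unique recovery with three radial shells is established in \cite{BEKK}; see also \cite{LM,MMMM} for algorithms. We do not improve on order three in those settings. For a general spectrum, however, neither the bispectrum nor the trispectrum is sufficient (Section \ref{SS:ex}). To our knowledge, no bound independent of the frequency was known, even for a single multipole.

The question also belongs to invariant theory, since a multipole of degree $l$ is a binary form of degree $2l$. The general degree bounds for invariants of a reductive group grow with the representation \cite{Der}. This is unavoidable for rings: only finite groups admit a bound on generating invariants that is valid in all representations \cite{DK}, and the same is true of invariants separating all closed orbits \cite{KK}. Degree bounds for \textsl{fields} of invariants have recently been studied for finite groups \cite{BD,BCG}. Our main theorem shows that a uniform bound for fields exists for every semisimple group. Thus the field of invariants of binary forms is generated in a degree which does not depend on the degree of the forms.

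The method is as follows. For a typical vector $v$ in a large irreducible representation, a \textsl{fixed} power of $g\mapsto\langle v,gv\rangle$ is already an approximate identity on the group, at the finest scale that $v$ can resolve. Its Fourier coefficients are then invertible matrices, and they provide covariants of bounded degree in which the orbit can be read off. The last step follows the Tannakian idea of \cite{Kak,ES}; for finite groups, the passage from spanning sets of polynomials to generators of the invariant field is in \cite{BD}. Laplace asymptotics for powers of a fixed matrix coefficient appear in \cite{FW}, and pointwise character bounds in \cite{Hare}. Here the estimates have to be uniform in the representation, and we prove them in that form.

The paper is organized as follows. Section \ref{S:set} introduces the setting and states the results. Section \ref{S:pre} contains estimates on characters and random vectors, which are used in Section \ref{S:frames} to construct frames. The general theorems are proved in Section \ref{S:main}. Section \ref{S:sphere} gives the explicit results on the sphere, together with examples. Applications and open questions are collected in Section \ref{S:further}.

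\section{General setting}\label{S:set}

Haar measures have total mass one throughout. We use real bases of spherical harmonics, so that the Wigner matrices $D^l(g)$ are orthogonal. If $f\in L^2(S^2)$ is real-valued, we write $a_l\in\mathbb{R}^{2l+1}$ for its $l$th vector of coefficients. The \textsl{sample polyspectrum of order $n$} of $f$ is the collection
\begin{equation}\label{sample}
\widehat S_{l_1\dots l_n}(f)=\int_{SO(3)}D^{l_1}(g)a_{l_1}\otimes\dots\otimes D^{l_n}(g)a_{l_n}\,dg,\qquad l_1,\dots,l_n\geq0 .
\end{equation}
(The order is counted as $n-1$ in \cite{MP}; for us the bispectrum has order three.) This is the polyspectrum of the isotropic field obtained by rotating $f$ at random. Evaluated on an isotropic field, it is an unbiased estimator of the polyspectrum of that field. The entries of (\ref{sample}) span the homogeneous invariant polynomials of degree $n$ in the coefficients.

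We say that $f$ is \textsl{$K$-determined} if every real $f'\in L^2(S^2)$ having the same sample polyspectra of orders $n\leq K$ is a rotation of $f$.

\begin{theorem}\label{T:sphere}
There are absolute constants $K_0$ and $l_0$ with the following property. Let $T$ be a centered isotropic Gaussian field on $S^2$, with any angular power spectrum $\{C_l\}$ of finite total variance. Then $T$ is almost surely $K_0$-determined. If $C_l>0$ for some $l\geq l_0$, then $T$ is almost surely $21$-determined.
\end{theorem}

Now let $G$ be a compact Lie group, with identity component $G^0$ and complexification $G_{\mathbb C}$. A \textsl{representation} $V$ is finite-dimensional, complex and unitary, and its scalar product is linear in the first argument. An \textsl{invariant} is an element of the ring $\mathbb{C}[V]^G=\mathbb{C}[V]^{G_{\mathbb C}}$ of holomorphic polynomials fixed by $G$.

\bigskip

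\noindent\textbf{Definition A.} Write $v\sim_K w$ if all invariants of degree at most $K$ agree at $v$ and $w$, and $v\sim w$ if all invariants agree. A vector $v\in V$ is \textsl{$K$-determined} if, for every $w\in V$, the relation $v\sim_K w$ implies $v\sim w$.

\bigskip

No genericity is required of the competitor $w$. Real representations are covered by complexification: two real vectors satisfy $v\sim w$ if, and only if, they lie in the same $G$-orbit. The following is our main result. The trivial group counts as semisimple.

\begin{theorem}\label{T:main}
For a compact Lie group $G$, the following are equivalent.
\begin{enumerate}
\item The group $G^0$ is semisimple.
\item There is an integer $K=K(G)$ such that, in every representation of $G$, the $K$-determined vectors contain a non-empty Zariski open set.
\end{enumerate}
\end{theorem}

In irreducible representations the exceptional set is much smaller than a hypersurface.

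\begin{theorem}\label{T:codim}
Let $G$ be compact, connected and semisimple, and let $0<\varepsilon<1$. There is an integer $K=K(G,\varepsilon)$ such that, in every irreducible representation $V$, the vectors that are not $K$-determined lie in an algebraic set which is empty or has codimension at least $(\dim V)^{1-\varepsilon}$.
\end{theorem}

We record two consequences of Theorem \ref{T:main}. Recall that every complex semisimple group is the complexification of a compact one.

\begin{corollary}\label{C:field}
Let $\mathbf G$ be a complex semisimple algebraic group. There is an integer $K$ such that, for every finite-dimensional rational $\mathbf G$-module $V$, the field $\mathbb{C}(V)^{\mathbf G}$ is generated by invariant polynomials of degree at most $K$.
\end{corollary}

\begin{proof}
By semisimplicity, $\mathbb{C}(V)^{\mathbf G}$ is the fraction field of $\mathbb{C}[V]^{\mathbf G}$ (see \cite[Section 3.2]{PV}). Let $R$ be the subalgebra generated in degree at most $K$. By Theorem \ref{T:main}, the dominant morphism $\mathrm{Spec}\,\mathbb{C}[V]^{\mathbf G}\to\mathrm{Spec}\,R$ is injective on a dense open set. In characteristic zero it is therefore birational.
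\end{proof}

For a vector $x$ in a real Hilbert space on which $G$ acts continuously and orthogonally, put $M_n(x)=\int_G(gx)^{\otimes n}dg$. The next statement applies to Gaussian fields on spheres of any dimension at least two, and to spin-weighted and vector-valued fields on them.

\begin{corollary}\label{C:gauss}
Assume that $G^0$ is semisimple. There is an integer $K$, depending only on $G$, with the following property. Let $X$ be a centered Gaussian element of a separable real Hilbert space, whose law is invariant under a continuous orthogonal action of $G$. Almost surely, every $x$ such that $M_n(x)=M_n(X)$ for all $n\leq K$ belongs to the orbit of $X$.
\end{corollary}

\begin{proof}
Take $K\geq2$ as in Theorem \ref{T:main}. The eigenspaces of the covariance operator with non-zero eigenvalue are finite-dimensional and invariant. Let $P_r$ project onto the sum of the first $r$ of them. The vector $P_rX$ has a density on this sum, so it is almost surely $K$-determined. Hence $P_rx=g_rP_rX$ for some $g_r\in G$. Any limit point $g$ of $(g_r)$ satisfies $P_rx=P_r(gX)$ for all $r$. Finally, the trace of $M_2$ gives $\|x\|=\|X\|$, so that $x=gX$.
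\end{proof}

\section{Preliminary material}\label{S:pre}

In this section and the next, $G=G_1\times\dots\times G_r$ is a product of simply connected compact simple groups. Its center is $Z=Z_1\times\dots\times Z_r$, and $m=\dim G$. We fix a bi-invariant Riemannian distance $d$ on each factor. The letters $c,C$ denote positive constants which depend only on $G$ and may change from line to line. Norms of matrices are operator norms.

For a dominant weight $\lambda$, let $(\pi_\lambda,V_\lambda)$ be the corresponding irreducible representation. Expand $\lambda$ in the fundamental weights, and denote by $|\lambda|_a$ its largest coefficient on the factor $G_a$. Then
\begin{equation}\label{bern}
\|d\pi_\lambda(X)\|\leq C\sum_a|\lambda|_a\|X_a\|,\qquad \dim V_\lambda\geq\prod_a(1+|\lambda|_a),
\end{equation}
for every $X=(X_a)$ in the Lie algebra. In particular, only finitely many irreducible representations have a given dimension.

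\subsection{Characters}

Fix $\lambda$, and put
\[
N=\dim V_\lambda,\qquad t_a=|\lambda|_a,\qquad \theta(g)=N^{-1}\,\overline{\mathrm{tr}\,\pi_\lambda(g)} .
\]
We discard the factors that act trivially, so that $t_a\geq1$ for every $a$. The natural scale of $V_\lambda$ is described by
\[
\delta(g)=\max_a\,t_a\,d(g_a,Z_a),\qquad \tau=\prod_a t_a^{-\dim G_a}.
\]
One has $\tau\geq N^{-m}$. The Haar measure of $\{\delta\leq s\}$ is at most $Cs^m\tau$ for all $s>0$, and at least $cs^m\tau$ for $s\leq1$.

\begin{lemma}\label{L:char}
For every $g\in G$,
\begin{equation}\label{char}
|\theta(g)|\leq \frac{C}{\delta(g)},\qquad |\theta(g)|\leq 1-c\min\{1,\delta(g)^2\}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\theta$ is a product over the simple factors of functions bounded by one. We may therefore assume that $G$ is simple, and write $t=t_1$. Let $p$ be the number of positive roots. Fix a root $\alpha$, with coroot $h$, and let $V[j]$ be the eigenspace of $h$ in $V_\lambda$ for the eigenvalue $j$. We claim that
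\begin{equation}\label{slice}
\dim V[j]\leq 2^pN/(t+1).
\end{equation}
By the Borel-Weil theorem, $\bigoplus_\nu V_\nu$ is a graded integral domain on which $G$ acts by automorphisms. Let $\omega$ be a fundamental weight having coefficient $t$ in $\lambda$. Since $h$ is not scalar on $V_\omega$, it has eigenvectors $x,y\in V_\omega$ with distinct eigenvalues. The spaces $x^sy^{t-s}V[j]$, for $0\leq s\leq t$, have the same dimension as $V[j]$, and they lie in distinct eigenspaces of $h$ in $V_{\lambda+t\omega}$. Weyl's dimension formula gives $\dim V_{\lambda+t\omega}\leq2^pN$, and (\ref{slice}) follows.

Decompose $V_\lambda$ into $\alpha$-strings, that is, into irreducible modules for the group generated by the maximal torus and the subgroup $SU(2)$ attached to $\alpha$. The number of strings is $\dim V[0]+\dim V[1]\leq CN/t$. Hence, for a small constant $c_1$, the strings of length less than $c_1t$ carry at most half of the dimension. It follows that the strings of length at least $\max\{2,c_1t\}$ carry a proportion at least $c$ of the dimension. This is immediate when $c_1t>1$. For the finitely many other $\lambda$, it holds because $h$ acts non-trivially.

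We may assume that $g$ lies in the maximal torus. The common kernel of the roots is $Z$, so we can choose $\alpha$ such that $\alpha(g)=e^{iu}$ with $c\,d(g,Z)\leq|u|\leq\pi$. The trace of $g$ on a string of length $\ell$ has modulus $|\sin(\ell u/2)/\sin(u/2)|$. This quantity is at most $\min\{\ell,\pi/|u|\}$. When $\ell\geq2$, it is also at most $\ell\,(1-c\min\{1,\ell^2u^2\})$. Summing over the strings yields both estimates.
\end{proof}

\subsection{Typical vectors}

\noindent\textbf{Definition B.} Let $0<\eta<1/2$. A vector $v\in V_\lambda$ is \textsl{$\eta$-typical} if
\[
\sup_{g\in G}\,|\langle v,gv\rangle-\theta(g)|\leq N^{-\eta}.
\]

\begin{lemma}\label{L:typ}
The following holds when $N$ is large enough in terms of $G$ and $\eta$.
\begin{enumerate}
\item A centered Gaussian vector with covariance $I/N$, either circular complex in $V_\lambda$ or real in an invariant real form of $V_\lambda$, is $\eta$-typical with probability at least $1-\exp(-cN^{1-2\eta})$.
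\item There is a subspace of $V_\lambda$, of dimension at least $cN^{1-2\eta}$, in which every non-zero vector has an $\eta$-typical multiple.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\epsilon=N^{-\eta}$, and let $v$ be as in Point 1. Diagonalize $\pi_\lambda(g)$, or its symmetric part in the real case. Then $\langle v,gv\rangle-\theta(g)$ becomes a sum of $N$ independent centered chi-square variables with coefficients of modulus at most $1/N$. Bernstein's inequality \cite[Section 2.8]{Ver} gives
\begin{equation}\label{conc}
P\{|\langle v,gv\rangle-\theta(g)|>\epsilon/4\}\leq4\exp(-cN\epsilon^2).
\end{equation}
By (\ref{bern}), the map $\pi_\lambda$ is $CN$-Lipschitz. It is thus enough to bound the deviation by $\epsilon/2$ on a net in $G$ which contains the identity and has at most $(CN/\epsilon)^m$ points; the bound at the identity controls $\|v\|$. Point 1 follows by a union bound.

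For Point 2, let $\Gamma$ be an $N\times q$ matrix whose columns are independent copies of the complex Gaussian vector. For each unit vector $u\in\mathbb{C}^q$, the estimate (\ref{conc}) applies to $v=\Gamma u$. Moreover,
\[
\langle\Gamma u,g\Gamma u\rangle-\theta(g)=\langle B_gu,u\rangle,\qquad B_g=\Gamma^*\pi_\lambda(g)^*\Gamma-\theta(g)I .
\]
The supremum of $|\langle B_gu,u\rangle|$ over the unit sphere is at most twice its maximum over a $1/8$-net, and there is such a net with at most $17^{2q}$ points. If $q$ is a sufficiently small multiple of $N\epsilon^2$, a union bound over both nets shows that, with positive probability, $\Gamma u$ is $\eta$-typical for every unit vector $u$. In that event $\Gamma$ is injective, and its range is the required subspace.
\end{proof}

\section{Frames of bounded degree}\label{S:frames}

\noindent\textbf{Definition C.} Let $V$ be a representation and $v\in V$. A \textsl{$\mu$-frame at $v$} is a homogeneous polynomial map $\Phi:V\to\mathrm{End}(V_\mu)$ such that
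\[
\Phi(gx)=\pi_\mu(g)\Phi(x)\quad(g\in G,\ x\in V),\qquad \Phi(v)=I .
\]

The equivariance extends to $G_{\mathbb C}$. An equivariant map whose value at $v$ is merely invertible gives a frame, after multiplication on the right by a constant matrix. Consequently, the vectors that do not have a $\mu$-frame of degree at most $k$ form a Zariski closed cone.

Put $e=|Z|$. We say that $\mu$ is \textsl{subordinate} to $\lambda$ if $\pi_\mu$ is trivial on the kernel of $\pi_\lambda$ and $|\mu|_a\leq e|\lambda|_a$ for every $a$. This property is preserved when $V_\mu$ is replaced by its dual. The point of the next statement is that the degree does not depend on $\lambda$ or $\mu$.

\begin{proposition}\label{P:frame}
For every $0<\eta<1/2$ there are integers $k_0,N_0$, depending only on $G$ and $\eta$, with the following property. If $\dim V_\lambda\geq N_0$ and $v\in V_\lambda$ is $\eta$-typical, then $v$ has a $\mu$-frame of degree at most $k_0$ for every $\mu$ subordinate to $\lambda$.
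\end{proposition}

\begin{proof}
The factors of $G$ that act trivially on $V_\lambda$ also act trivially on $V_\mu$, so we use the conventions of Section \ref{S:pre}. Define
\begin{equation}\label{Fdef}
F(x)=\int_G\langle x,gv\rangle^k\,\pi_\mu(g)\,dg .
\end{equation}
This map is homogeneous of degree $k$, and $F(gx)=\pi_\mu(g)F(x)$. We must choose $k$ so that $F(v)$ is invertible.

The central character of $\pi_\mu$ is trivial on the kernel of that of $\pi_\lambda$, and is therefore one of its powers. Thus, among any $e$ consecutive integers, there is a $k$ for which the function $\theta^k\pi_\mu$ is invariant under translation by $Z$. We consider only such values of $k$.

\medskip

\noindent\textit{Step 1: powers of the character.} Let $k$ be large and $s=k^{-2/5}$. The set $\{\delta\leq s\}$ is the disjoint union of the central translates of
\[
U=\{\exp X:\ t_a\|X_a\|\leq s\text{ for all }a\}.
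\]
Since $d\pi_\lambda(X)$ is traceless and skew-Hermitian, (\ref{bern}) shows that, for $g\in U$,
\[
\theta(g)=1-Q(g)+O(s^3),\qquad 0\leq Q(g)\leq C\delta(g)^2,\qquad \pi_\mu(g)=I+O(s).
\]
Here $Q(\exp X)=-\mathrm{tr}\,(d\pi_\lambda(X)^2)/(2N)$, and the last estimate uses subordination. As $ks^3=k^{-1/5}$, we obtain
\[
\int_{\{\delta\leq s\}}\theta^k\pi_\mu\,dg=A\,\bigl(I+O(k^{-1/5})\bigr),\qquad A=|Z|\int_U(1-Q)^k\,dg .
\]
Restricting the last integral to $\delta\leq k^{-1/2}$ gives $A\geq ck^{-m/2}\tau$.

Now choose a constant $R\geq1$ such that the first bound in (\ref{char}) reads $|\theta|\leq R/(2\delta)$. Use the second bound on $\{s<\delta\leq R\}$, and the first on the dyadic shells beyond $R$. For $k\geq m+1$ this gives
\[
\int_{\{\delta>s\}}|\theta|^k\,dg\leq C\tau\exp(-ck^{1/5})+C\tau\sum_{j\geq0}2^{jm}2^{-(j+1)k}\leq C\tau\exp(-ck^{1/5}).
\]
Hence there is $k_1$, depending only on $G$, such that for $k\geq k_1$
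\begin{equation}\label{approx}
\Bigl\|\int_G\theta^k\pi_\mu\,dg-AI\Bigr\|\leq \frac A2,\qquad \int_G|\theta|^{k-1}dg\leq C\tau .
\end{equation}

\noindent\textit{Step 2: comparison with $v$.} Take the least admissible $k\geq\max\{k_1,1+m/\eta\}$. It is bounded in terms of $G$ and $\eta$. Put $\varphi(g)=\langle v,gv\rangle$ and $\epsilon=N^{-\eta}$. Typicality gives
\begin{equation}\label{compare}
|\varphi^k-\theta^k|\leq k\epsilon(|\theta|+\epsilon)^{k-1}\leq k2^k\epsilon\,(|\theta|^{k-1}+\epsilon^{k-1}).
\end{equation}
Since $\epsilon^{k-1}\leq N^{-m}\leq\tau$, it follows from (\ref{approx}) that
\[
\Bigl\|F(v)-\int_G\theta^k\pi_\mu\,dg\Bigr\|\leq Ck2^kN^{-\eta}\tau .
\]
For $N\geq N_0$ the right-hand side is at most $A/4$. Then $\|F(v)-AI\|\leq3A/4$, and $F(v)$ is invertible.
\end{proof}

\section{Characterization of generic orbits}\label{S:main}

\subsection{From frames to orbits}

We keep the assumption that $G$ is simply connected. Fix $\eta$, and take $k_0,N_0$ from Proposition \ref{P:frame}, with $N_0$ large enough for Lemma \ref{L:typ}. Decompose a representation $V$ into irreducible summands, and call a summand \textsl{large} if its dimension is at least $N_0$. Write $V=V'\oplus V''$, where $V'$ is the sum of the large summands, and accordingly $x=(x',x'')$.

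A vector is \textsl{framed} if, for each large summand $V_\lambda$ and each $\mu$ subordinate to $\lambda$, its component in that summand has a $\mu$-frame of degree at most $k_0$. By Lemma \ref{L:typ} and Proposition \ref{P:frame}, the framed vectors form a non-empty Zariski open subset of $V$.

\begin{proposition}\label{P:det}
There is an integer $K$, depending only on $G$ and $\eta$, such that every framed vector in every representation of $G$ is $K$-determined.
\end{proposition}

\begin{proof}
Let $v$ be framed and $w\sim_Kv$. We call a degree \textsl{bounded} if it is bounded in terms of $G$ and $\eta$, and we take $K$ larger than the degrees of all the invariants used below. We regard frames on a summand as maps on $V$, by composing with the projection. If $V'=0$, only Step 3 is needed, with $W=0$ and $H=G$.

\medskip

\noindent\textit{Step 1: finding a group element.} For a large summand $V_\lambda$, consider the monoid of dominant weights $\mu$ such that $\pi_\mu$ is trivial on $\ker\pi_\lambda$. This kernel is the product of some simple factors and a central subgroup. The monoid therefore contains $e$ times each fundamental weight of the other factors. It follows that it is generated by the set $\Omega_\lambda$ of its elements whose coefficients are all at most $e$. These elements are subordinate to $\lambda$.

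Let $\Omega$ be the union of the sets $\Omega_\lambda$, and let $(\pi_W,W)$ be the direct sum of the $V_\omega$, $\omega\in\Omega$. There are only finitely many possibilities for $W$, whatever $V$ is. Choose a frame $\Phi_\omega$ at $v$ for each $\omega\in\Omega$, and put $\Phi_W=\bigoplus_\omega\Phi_\omega$.

Let $G$ act on $\mathrm{End}(W)$ by left multiplication. The ring of invariants of this action has generators $q_i$ of bounded degree. The polynomials $q_i\circ\Phi_W$ are invariants of bounded degree on $V$, so that $\Phi_W(w)\sim I$ in $\mathrm{End}(W)$. The determinant is invariant, hence $\Phi_W(w)\in SL(W)$. The $G_{\mathbb C}$-orbits in $SL(W)$ are cosets of $\pi_W(G_{\mathbb C})$. They are closed, and so they are separated by invariants. Thus $\Phi_W(w)=\pi_W(g)$ for some $g\in G_{\mathbb C}$. Replacing $w$ by $g^{-1}w$, we may assume that
\begin{equation}\label{norm}
\Phi_\omega(w)=I\qquad(\omega\in\Omega).
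\end{equation}

\noindent\textit{Step 2: the large summands.} Fix a large summand $V_\lambda$. There is a sequence $0=\mu_0,\mu_1,\dots,\mu_s=\lambda$ whose increments belong to $\Omega_\lambda$. All its terms are subordinate to $\lambda$. Let $\Phi_j$ be a $\mu_j$-frame at $v$, with $\Phi_0=1$. Transposing a frame for the dual of $V_{\mu_j}$, we also get a map $\Psi_j$ of degree at most $k_0$ such that
\[
\Psi_j(gx)=\Psi_j(x)\pi_{\mu_j}(g)^{-1},\qquad\Psi_j(v)=I .
\]
Put $\omega=\mu_{j+1}-\mu_j$, and let $\mathsf C_j:V_{\mu_j}\otimes V_\omega\to V_{\mu_{j+1}}$ be an equivariant surjection. The entries of
\[
\Psi_{j+1}\Phi_{j+1}\qquad\text{and}\qquad\Psi_{j+1}\,\mathsf C_j\,(\Phi_j\otimes\Phi_\omega)
\]
are invariants of degree at most $3k_0$. These two matrices equal $I$ and $\mathsf C_j$ at $v$, hence also at $w$. Suppose that $\Phi_j(w)=I$. By (\ref{norm}), the second identity reads $\Psi_{j+1}(w)\mathsf C_j=\mathsf C_j$, so $\Psi_{j+1}(w)=I$. The first one then gives $\Phi_{j+1}(w)=I$. By induction, $\Psi_s(w)=I$. Notice that the length $s$ of the sequence has no effect on the degrees.

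If $x_\lambda$ denotes the component of $x$ in our summand, the entries of $\Psi_s(x)x_\lambda$ are invariants of degree at most $k_0+1$. Therefore $w_\lambda=v_\lambda$. We have shown that $w'=v'$.

\medskip

\noindent\textit{Step 3: the other summands.} Let $H=\ker\pi_W$. This group acts trivially on $V'$, and there are finitely many possibilities for it. The summands of $V''$ belong to a fixed finite list. By Weyl's polarization theorem \cite[Chapter II]{Weyl}, the invariants of any number of copies of these summands are generated by polarizations of the invariants of a bounded number of copies. Hence $\mathbb{C}[V'']^H$ is generated in bounded degree.

Let $p$ be one of the generators. Since $H$ is normal, it acts trivially on the span of the $G$-translates of $p$. The irreducible constituents of this span belong to a fixed finite list, because $p$ has bounded degree. Their matrix coefficients are polynomials of bounded degree in the entries of $\pi_W(g)$, since $\pi_W$ embeds $G/H$ in $SL(W)$. We can thus write
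\[
p(g^{-1}y)=q(\pi_W(g),y)\qquad(g\in G,\ y\in V''),
\]
for a polynomial $q$ of bounded degree. By (\ref{norm}), the polynomial $x\mapsto q(\Phi_W(x),x'')$ is constant on each of the orbits $Gv$ and $Gw$, with respective values $p(v'')$ and $p(w'')$. Its average over $G$ is an invariant of bounded degree taking these values at $v$ and $w$. Hence $p(v'')=p(w'')$.

It follows that all $H$-invariants agree at $v''$ and $w''$. If $P$ is any $G$-invariant on $V$, then $y\mapsto P(v',y)$ is $H$-invariant. Since $w'=v'$, we conclude that $P(v)=P(w)$.
\end{proof}

\subsection{Proofs of the general theorems}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume that $G^0$ is semisimple. Proposition \ref{P:det}, applied with $\eta=1/4$ to the universal cover of $G^0$, proves Point 2 for $G^0$ with some constant $K^0$. Let $n=[G:G^0]$. Suppose that $v$ is $K^0$-determined for $G^0$, and that $w\sim_{nK^0}v$ for $G$. For every $G^0$-invariant $p$ of degree at most $K^0$, the coefficients of
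\begin{equation}\label{orbitpol}
\prod_{\gamma\in G/G^0}\bigl(X-p(\gamma x)\bigr)
\end{equation}
are $G$-invariants of degree at most $nK^0$. Hence $p(v)=p(\gamma w)$ for some $\gamma$. A complex vector space is not a finite union of proper subspaces, so one $\gamma$ works for all such $p$. Then $\gamma w\sim v$ for $G^0$, and a fortiori $w\sim v$ for $G$.

Conversely, assume that $G^0$ is not semisimple. After passing to the quotient by $[G^0,G^0]$, we may suppose that $G^0$ is a non-trivial torus. Let $\chi$ be one of its non-trivial characters. Let $U_n$ be the sum of the representations of $G$ induced by $\chi^n$ and $\chi^{-n}$, and put $V=U_1\oplus U_n$. If $\Sigma$ is the set of weights of $U_1$, that of $U_n$ is $n\Sigma$. Given $K$, choose $n$ so large that $\sigma+n\sigma'=0$ forces $\sigma=\sigma'=0$ whenever $\sigma,\sigma'$ are sums of at most $K$ elements of $\Sigma$. Inspecting the $G^0$-invariant monomials, we find that
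\[
(u_1,u_n)\sim_K(u_1,tu_n)\qquad\text{for all }t\in G^0 .
\]
On the other hand, there are weight coordinates $x$ on $U_1$ and $y$ on $U_n$ such that $p=x^ny$ is $G^0$-invariant. If $p(u_1,u_n)\neq0$, then $p(u_1,tu_n)$ takes infinitely many values as $t$ varies. By (\ref{orbitpol}), $p$ takes finitely many values on each class of $\sim$. Thus no vector in the open set $\{p\neq0\}$ is $K$-determined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:codim}]
We may assume that $G$ is simply connected. Take $\eta=\varepsilon/3$, and enlarge $N_0$ so that the subspace in Lemma \ref{L:typ} has dimension at least $N^{1-\varepsilon}$ for $N\geq N_0$. If $\dim V<N_0$, every vector is framed. Otherwise the vectors that are not framed form a closed cone. By Proposition \ref{P:frame}, this cone meets that subspace only at the origin. Its codimension is therefore at least $N^{1-\varepsilon}$, by the projective dimension theorem. Proposition \ref{P:det} concludes the proof.
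\end{proof}

\section{Explicit results on the sphere}\label{S:sphere}

\subsection{Order $21$ and stability}

We now index the irreducible representations of $SO(3)$ by the multipole, so that $V_j=\mathbb{C}^{2j+1}$, with the real matrices $D^j$. We put $N=2l+1$ and $\theta=N^{-1}\mathrm{tr}\,D^l$. The constants $c,C$ are absolute.

\begin{lemma}\label{L:seven}
There is $l_0$ such that, if $l\geq l_0$ and $u\in V_l$ is $4/9$-typical, then the maps
\[
F_j(x)=\int_{SO(3)}\langle x,gu\rangle^7D^j(g)\,dg,\qquad x\in V_l,
\]
satisfy $\|F_j(u)^{-1}\|\leq512N^3$ for all $0\leq j\leq l$.
\end{lemma}

\begin{proof}
Let $m_k(j)$ be the multiplicity of $V_j$ in $V_l^{\otimes k}$. For $j\leq l$, the Clebsch-Gordan rule gives
\[
m_3(j)=2j+1,\qquad m_{k+1}(j)=\sum_{i=l-j}^{l+j}m_k(i).
\]
Since $\sum_{i=l-j}^l(2i+1)\geq(2j+1)N/4$, induction yields $m_k(j)\geq(2j+1)(N/4)^{k-3}$ for $k\geq3$ and $j\leq l$. By Schur's lemma,
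\[
\int\theta^7D^j\,dg=\frac{m_7(j)}{(2j+1)N^7}\,I,\qquad\text{where}\qquad\frac{m_7(j)}{(2j+1)N^7}\geq\frac1{256N^3}.
\]
For every $j$ one has $m_3(j)\leq N$, whence $\int\theta^6dg=N^{-6}\sum_{j\leq3l}m_3(j)^2\leq2N^{-3}$. By (\ref{compare}), the matrix $F_j(u)$ differs from the above scalar matrix by at most $C(N^{-4/9}N^{-3}+N^{-28/9})$. This is $o(N^{-3})$, uniformly in $j$.
\end{proof}

We enlarge $l_0$ so that Lemma \ref{L:typ} applies. In particular, a Gaussian multipole $a_l/\sqrt{NC_l}$ is $4/9$-typical with probability at least $1-\exp(-cl^{1/9})$. In the next statement only the top multipole is subject to a genericity condition.

\begin{theorem}\label{T:21}
Let $l\geq l_0$ and $v=(v_0,\dots,v_l)\in V_0\oplus\dots\oplus V_l$.
\begin{enumerate}
\item There is a proper algebraic subset $E_l\subset V_l$ such that $v$ is $21$-determined whenever $v_l\notin E_l$.
\item Suppose that $v$ is real, that $v_l$ is $4/9$-typical, and that $\|v_j\|\leq2$ for all $j$. Let $w$ be a real vector in the same space, and put $\Delta=\max_{n\leq21}\|M_n(v)-M_n(w)\|$, with the Euclidean norm on tensors. If $\Delta\leq cl^{-9}$, then
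\[
\min_{g\in SO(3)}\ \max_{j\leq l}\ \|v_j-D^j(g)w_j\|\leq Cl^{10}\Delta .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a typical $u$ in Lemma \ref{L:seven}, and let $E_l$ be the zero set of $\prod_{j=1}^l\det F_j$. If $v_l\notin E_l$, the maps $\Phi_j(x)=F_j(x_l)F_j(v_l)^{-1}$ are frames at $v$ of degree seven. Let $\mathsf C_j:V_j\otimes V_1\to V_{j+1}$ be the real Clebsch-Gordan matrix, so that $\mathsf C_j\mathsf C_j^{\mathsf T}=I$. The entries of
\begin{equation}\label{four}
\Phi_j^{\mathsf T}\Phi_j,\qquad\det\Phi_1,\qquad\Phi_{j+1}^{\mathsf T}\mathsf C_j(\Phi_j\otimes\Phi_1),\qquad\Phi_j(x)^{\mathsf T}x_j
\end{equation}
are invariants of degrees $14$, $21$, $21$ and $8$. At $v$, these four quantities equal $I$, $1$, $\mathsf C_j$ and $v_j$.

Let $w\sim_{21}v$, and put $A_j=\Phi_j(w)$. The first two quantities show that $A_1\in SO(3,\mathbb{C})$. Acting on $w$ by this group, we may assume that $A_1=I$. The third gives $A_j=I$ by induction, and the fourth gives $w_j=v_j$ for $j\geq1$. The component $v_0$ is itself an invariant. This proves Point 1.

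For Point 2, take $u=v_l$, so that the frames are real. By Lemma \ref{L:seven}, each quantity in (\ref{four}) is an average of products of linear forms of norm at most two, with matrix coefficients of norm at most $CN^9$. Being invariant, it is a linear function of the corresponding tensor $M_n(x)$, and this function has norm at most $CN^9$. Its values at $v$ and $w$ thus differ by at most $\beta=Cl^9\Delta$, which we may assume small.

In particular, each $A_j$ is within $C\beta$ of an orthogonal matrix. After rotating $w$, we have $\|A_1-I\|\leq C\beta$. Multiply the third relation by $A_{j+1}$ on the left and by $\mathsf C_j^{\mathsf T}$ on the right. This gives
\[
A_{j+1}=\mathsf C_j(A_j\otimes A_1)\mathsf C_j^{\mathsf T}+O(\beta),
\]
and hence $\|A_{j+1}-I\|\leq\|A_j-I\|+C\beta$. Therefore $\|A_j-I\|\leq Cl\beta$ for all $j\leq l$. The fourth relation gives $w_j=A_jv_j+O(\beta)$, while $|w_0-v_0|\leq\Delta$. The result follows.
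\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sphere}]
The sample polyspectrum of order two determines the norms $\|a_l\|$, so a competitor has the same non-zero multipoles as $T$. If $C_l=0$ for all $l\geq l_0$, it suffices to take for $K_0\geq21$ a bound on the degrees of generators of the invariants of $V_0\oplus\dots\oplus V_{l_0-1}$.

Otherwise, almost surely $a_l\notin E_l$ for every $l\geq l_0$ with $C_l>0$. By Theorem \ref{T:21}, for each such $l$ one rotation matches all the multipoles of the competitor up to $l$ with those of $T$. If there is a largest such $l$, we are done. If not, we take a limit point of these rotations.
\end{proof}

\noindent\textbf{Remark.} Independence between multipoles was not used. Any square-integrable random field is almost surely $21$-determined if $a_l$ has a density for infinitely many $l$. The same holds if the field has a band limit $l\geq l_0$ and $a_l$ has a density. By Point 1 of Theorem \ref{T:21} and the proof of Corollary \ref{C:field}, the field of invariants of binary forms of even degree at least $2l_0$ is generated in degree at most $21$.

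\subsection{Examples}\label{SS:ex}

\noindent\textbf{A non-Gaussian model.} Consider the model $T=T_G+f_{NL}(T_G^2-ET_G^2)$ studied in \cite[Section 6]{MP}, where the Gaussian field $T_G$ has $C_l>0$ for infinitely many $l$. Fix such an $l$, and condition on the other multipoles of $T_G$. The $l$th multipole of $T$ is then a polynomial function of the $l$th multipole of $T_G$. Its Jacobian determinant at the origin is a polynomial in finitely many of the conditioning coefficients, and equals one when they vanish. It is therefore almost surely non-zero, so the $l$th multipole of $T$ has a density. Hence $T$ is almost surely $21$-determined, for every value of $f_{NL}$.

\bigskip

\noindent\textbf{The trispectrum is not enough.} The non-constant homogeneous invariants of degree at most four on $V_l$, $l\geq1$, are spanned by one quadratic, at most one cubic, and the squared norms of the $l+1$ irreducible components of $a_l\otimes a_l$. Through almost every point of $\mathbb{R}^{2l+1}$, their common level set contains a manifold of dimension at least $l-2$. For $l\geq6$ this exceeds the dimension of an orbit. A Gaussian field with a single multipole $l\geq6$ is thus almost surely not $4$-determined.

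\bigskip

\noindent\textbf{The octupole.} The invariants of the binary sextic are generated in degrees $2$, $4$, $6$, $10$ and $15$ (see \cite{GY}). If $T$ is a Gaussian field with the single multipole $l=3$, then $T$ and $-T$ have the same sample polyspectra up to order $14$. They are almost surely separated by the invariant of degree $15$. Thus $K_0\geq15$.

\bigskip

\noindent\textbf{A null set must be excluded.} For $q\geq3$, let $f_\alpha(x,y,z)=x+\Re\,(e^{i\alpha}(x+iy)^q)$. Under rotations about the $z$-axis, its coefficients have weights $\pm1$ and $\pm q$. Hence no invariant of degree at most $q$ depends on $\alpha$. A rotation carrying $f_0$ to some $f_\alpha$ must fix the dipole and preserve the equator, and there are only two such rotations. So $f_0$ is not $q$-determined, and no order works for all functions.

\section{Further issues and applications}\label{S:further}

\subsection{Characterization of isotropic laws}

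Every isotropic law is a mixture of the laws $\mathcal L_f$ obtained by rotating a fixed function $f$ uniformly at random. If $f$ is $K$-determined, then $\mathcal L_f$ is characterized \textsl{among all isotropic laws} by its polyspectra of order at most $2K$. Indeed, let $T'$ be an isotropic field having these polyspectra, and let $p$ be a real invariant of degree at most $K$. The quantity $E(p(T')-p(f))^2$ depends only on those polyspectra, so it vanishes. Countably many $p$ suffice, hence $T'$ lies almost surely in the orbit of $f$. This orbit carries only one invariant probability measure.

Theorem \ref{T:sphere} therefore shows that almost every extremal component of an isotropic Gaussian law is characterized by its polyspectra of order at most $2K_0$.

\subsection{Reconstruction and noisy observations}

For real $v$ with $v_l\notin E_l$, the proof of Theorem \ref{T:21} is constructive. The real equivariant maps $V_l\to V_j$ of degree seven form a space whose dimension is polynomial in $l$. The scalar products of their values at $v_l$ are given by the polyspectrum of order $14$. Gram-Schmidt orthogonalization thus produces equivariant matrix-valued maps $\Phi_j$ such that $\Phi_j(v)$ is orthogonal, without knowledge of $v$. Change the sign of $\Phi_1$ if its determinant is negative, and fix the rotation by declaring that $\Phi_1(v)=I$. The third quantity in (\ref{four}) then gives the matrices $\Phi_j(v)$ one after another, and the fourth gives $v$. The number of arithmetic operations and square roots is polynomial in $l$.

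In multi-reference alignment, one observes randomly rotated copies of a vector, corrupted by Gaussian noise of variance $\sigma^2$. If invariants of degree at most $K$ determine its orbit, then $O(\sigma^{2K})$ observations suffice as $\sigma\to\infty$ \cite{BBK}. By Theorem \ref{T:main}, a semisimple group has one exponent that is valid for generic signals in all its representations.

\subsection{The optimal order}

We have not computed $l_0$, $K_0$ or $K(G)$, and we do not claim that $21$ is optimal. For a generic multipole of large degree, the least sufficient order lies between $5$ and $21$, and it would be interesting to know whether it is $5$. Another open question is whether, for simple groups, $K(G)$ can be bounded by a polynomial in $\dim G$.

\end{document}
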